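\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H_{\mathrm{sur}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The decay threshold for directional ballistic transport]{The sharp decay threshold for directional ballistic transport on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on $\Z^n_x\times\Z^m_y$ whose potentials are periodic in $y$, and we determine how much decay in $x$ forces the surface states to move. For all $n,m\ge1$, decay $o(1/|x|)$ implies directional ballistic transport. For all $n,m\ge1$, decay $O(1/|x|)$ does not: there can be a surface state that is an eigenfunction. When $n=1$, decay $o(1/|x|)$ also gives purely absolutely continuous spectrum and ballistic transport for every non-zero state in the domain of the position operator. These results extend and make sharp the theorems of Black, Damanik, Malinovitch and Young for potentials supported in a strip of $\Z^2$.
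\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and main results}
A periodic structure concentrated near a subspace can bind waves in the transverse directions, and the bound waves are expected to travel along the structure at non-zero speed. Black, Damanik, Malinovitch and Young \cite{BDMY} proved this on $\Z^2$ for potentials supported in a strip. They regarded short-range decay as beyond their method, which is also restricted to two dimensions. In this paper we find the rate of decay at which their theorem stops being true, in every dimension and codimension.

Let $n,m\ge1$ and write points of $\Z^{n+m}$ as $(x,y)$ with $x\in\Z^n$, $y\in\Z^m$. Let
\[
H=\Delta+V,\qquad (\Delta\psi)(q)=\sum_{|e|=1}\psi(q+e),
\]
where $V$ is real, bounded, and \emph{partially periodic}, meaning that it has a period $L_j$ in each variable $y_j$. We put $\|V(x)\|=\max_y|V(x,y)|$. The decay condition of interest is
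\begin{equation}\label{decay}
\|V(x)\|=o(1/|x|)\qquad\text{as }|x|\to\infty .
\end{equation}
The Floquet transform $\mathcal U$ in $y$ decomposes $H$ into operators $H(k)$, with $k$ in the Brillouin zone $\mathcal B$; see Section~\ref{sec:prelim}. The space of \emph{surface states} is
\[
\Hs=\mathcal U^*\int_{\mathcal B}^\oplus\mathcal H_{\rm pp}(H(k))\,\frac{dk}{|\mathcal B|}.
\]
Let $X$ and $Y$ be multiplication by $x$ and $y$, let $Q=(X,Y)$, and write $A_H(t)=e^{itH}Ae^{-itH}$. Following \cite{BDMY}, a state $\psi\in D(Q)$ exhibits \emph{ballistic transport} if $t^{-1}Q_H(t)\psi$ has a non-zero limit as $t\to\infty$. It exhibits \emph{directional ballistic transport} if, in addition, $t^{-1}X_H(t)\psi\to0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n,m\ge1$.
\begin{enumerate}
\item If $V$ is partially periodic and satisfies \eqref{decay}, then every non-zero $\psi\in D(Q)\cap\Hs$ exhibits directional ballistic transport. Moreover, each of the $m$ components of $\lim t^{-1}Y_H(t)\psi$ is non-zero.
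\item There is a partially periodic $V$, with all periods equal to $2$ and
\[
\|V(x)\|\le\frac{C}{1+|x|},
\]
for which $H\psi=0$ has a non-zero solution $\psi\in D(Q)\cap\Hs$. In particular, $t^{-1}Q_H(t)\psi\to0$. If $n=1$, then $C>0$ may be taken as small as we wish.
\end{enumerate}
\end{theorem}

Thus on $\Z^2$ no positive upper bound on $\limsup|x|\,\|V(x)\|$ can replace \eqref{decay}. Part (1) rests on a description of the eigenvalues of the fibers, including the embedded ones and those at thresholds. Let $\pi_E(k)$ be the orthogonal projection onto $\ker(H(k)-E)$.

\begin{theorem}\label{thm:bands}
Assume \eqref{decay}. There are countably many real analytic functions $\lambda_l$ on balls in $\R^m$, none of whose first partial derivatives vanishes identically, with the following property. For almost every $k$ and every eigenvalue $E$ of $H(k)$, there is an $l$ such that $E=\lambda_l(k)$ and
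\begin{equation}\label{FH}
\pi_E(k)\,\partial_{k_j}H(k)\,\pi_E(k)=\partial_{k_j}\lambda_l(k)\,\pi_E(k),\qquad 1\le j\le m.
\end{equation}
\end{theorem}

In \cite{BDMY}, ballistic transport is also obtained for a dense subset of $\ell^2(\Z^2)$. We replace this subset by all of $D(Q)\setminus\{0\}$. Call $V$ \emph{short-range} if $\int_0^\infty\sup_{|x|\ge r}\|V(x)\|\,dr<\infty$. This implies \eqref{decay}.

\begin{theorem}\label{thm:all}
Assume \eqref{decay}.
\begin{enumerate}
\item If $\psi\in D(Q)\setminus\Hs$, then $\liminf t^{-1}\|X_H(t)\psi\|>0$.
\item If $n=1$, or if $V$ is short-range, then $H$ has purely absolutely continuous spectrum and every non-zero $\psi\in D(Q)$ exhibits ballistic transport.
\end{enumerate}
\end{theorem}

Under \eqref{decay}, the non-zero surface states in $D(Q)$ are therefore exactly the states with directional ballistic transport. Two questions remain open for $n\ge2$: whether the constant in Theorem~\ref{thm:main}(2) can be made small, and whether Theorem~\ref{thm:all}(2) holds under \eqref{decay} alone.

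\subsection{Prior work}
Ballistic transport for fully periodic operators is due to Asch and Knauf \cite{AK}, and the confinement of surface states was studied by Davies and Simon \cite{DS}. The results closest to ours are \cite{BDMY} and its sequel with Kuchment \cite{BDKMY}. The latter proves directional ballistic transport on $\R^{n+m}$, $n\ge2$, by means of a Dirichlet-to-Neumann map. Both assume compact support in $x$. In the continuum, Filonov and Klopp \cite{FK} proved absolute continuity under superexponential decay, and Filonov \cite{Fi} excluded eigenvalues under decay $O(|x|^{-1-\epsilon})$.

The rate $1/|x|$ is familiar for potentials that decay in all directions. Remling \cite{Re} excluded embedded singular spectrum for $o(1/|x|)$ potentials in one dimension. Damanik and Zhao \cite{DZ} proved ballistic growth of moments for absolutely continuous states of such potentials on $\Z^d$; Theorem~\ref{thm:all}(1) is a statement of that kind. For embedded eigenvalues on the lattice, see Mandich \cite{Ma} and Ganguly and Liu \cite{GL}. An embedded eigenvalue of one fiber does not obstruct transport in our problem. The example in Theorem~\ref{thm:main}(2) has the \emph{same} embedded eigenvalue for an open set of $k$.

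\subsection{Overview of the proofs}
Away from thresholds, eigenfunctions of $H(k)$ decay exponentially. We prove this with Agmon's bootstrap \cite{Ag} and a lattice Carleman estimate in the spirit of Froese and Herbst \cite{FrH}. The estimate loses a factor $|x|^{1/2}$, so a change in $k$ cannot be treated as a small perturbation. We compensate by letting the exponential weight depend on $(k,E)$ in a strictly plurisubharmonic way, an idea modeled on Berndtsson's curvature computation \cite{Be}. Siu's theorem \cite{Siu} then places the eigenvalues on an analytic set, and Thomas's complex quasimomenta \cite{Th} exclude flat branches. The passage to transport follows \cite{AK,BDMY,Si}. For the scattering states we use Enss's asymptotic observables \cite{En}, with phase corrections of the type used by Christ and Kiselev \cite{CK}.

The counterexample uses the bipartite structure of the lattice. At energy zero, a real potential of alternating sign is equivalent to a purely imaginary potential $iW(x)$. If $W$ is of Coulomb size, it can amplify a wave coming from infinity and then absorb it on the way out. The wave is square summable provided that none of it is reflected. Reflectionless complex potentials are known in optics \cite{HAL}, but ours must have zero real part. We cancel the reflection on a whole interval of energies by a fixed point argument. For $n\ge2$ the wave is guided along a parabolic tube, the geometry used by Ionescu and Jerison \cite{IJ} to produce a single embedded eigenvalue.

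\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:bands} is proved in Section~\ref{sec:bands}, Theorem~\ref{thm:main}(1) in Section~\ref{sec:surface}, and Theorem~\ref{thm:all} in Section~\ref{sec:scatt}. Section~\ref{sec:example} proves Theorem~\ref{thm:main}(2). The linear theory that it needs when $n\ge2$ is in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}
Let $\Gamma=\prod_j\Z_{L_j}$ and $\mathcal B=\prod_j[0,2\pi/L_j)$. The transform
\[
(\mathcal U\psi)(k,x,y)=\sum_{\tilde y\equiv y}e^{-ik\cdot\tilde y}\psi(x,\tilde y),\qquad y\in\Gamma,
\]
is unitary onto $L^2(\mathcal B,dk/|\mathcal B|;\ell^2(\Z^n;\C^\Gamma))$. In the basis of characters of $\Gamma$, the fibers of $H$ are
\[
H(k)=H_0(k)+V(x),\quad H_0(k)=\Delta_x+\operatorname{diag}(c_\gamma(k)),\quad c_\gamma(k)=\sum_{j=1}^m2\cos\Big(k_j+\frac{2\pi\gamma_j}{L_j}\Big).
\]
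Here $V(x)$ is a Hermitian matrix of norm $\|V(x)\|$, and $H(k)$ is entire in $k\in\C^m$.

The symbol of $\Delta_x$ is $p(\xi)=\sum_j2\cos\xi_j$. The operator $P=i[\Delta_x,X]$ has symbol $v(\xi)=\nabla p(\xi)$, and $P_j=i(S_{e_j}-S_{-e_j})$, where $S_eu(x)=u(x+e)$. The \emph{thresholds} of $H(k)$ are the numbers $c_\gamma(k)+\tau$, where $\tau\in\{-2n,-2n+4,\dots,2n\}$ is a critical value of $p$. We write $\jb x=1+|x|$ and $\ell^2_s=\jb x^{-s}\ell^2$.

For $\psi\in D(Q)$ we have
\begin{equation}\label{cesaro}
\frac1tQ_H(t)\psi=\frac1tQ\psi+\frac1t\int_0^te^{isH}\,i[H,Q]\,e^{-isH}\psi\,ds .
\end{equation}
The bounded operators $i[H,X_j]$ and $i[H,Y_j]$ have fibers $P_j$ and $\partial_{k_j}H(k)$. By dominated convergence, it suffices to compute the limit of the average in \eqref{cesaro} in almost every fiber.

\section{Analytic variation of the surface energies}\label{sec:bands}
We assume \eqref{decay} in Sections~\ref{sec:bands}--\ref{sec:scatt}.

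\subsection{Decay of eigenfunctions}
\begin{lemma}\label{lem:poly}
If $k$ is real, $E\in\R$ is not a threshold, and $u\in\ker(H(k)-E)$, then $u\in\ell^2_s$ for all $s$.
\end{lemma}
\begin{proof}
Let $\lambda\in\R$ not be a critical value of $p$. There is an operator, bounded from $\ell^2_{s+1}$ to $\ell^2_s$ for every $s\ge0$, that recovers $w$ from $(\Delta_x-\lambda)w$ whenever $w\in\ell^2$ and $(\Delta_x-\lambda)w\in\ell^2_1$. Indeed, on the Fourier side these are Sobolev spaces. A partition of unity and a change of coordinates reduce the claim to division by $\xi_1$ on $\R^n$, that is, to inverting $\partial_{x_1}$ on weighted $L^2$ spaces. This is done by
\[
f\mapsto-x_1\int_1^\infty f(tx_1,x_2,\dots,x_n)\,dt,
\]
which has norm at most $\int_1^\infty t^{-3/2}dt$ from $L^2_{s+1}$ to $L^2_s$.

Applying this for each $\gamma$ gives an operator $G$ with $u=-GVu$. Given $s$, write $V=V_1+V_2$, with $V_1$ finitely supported and $\|GV_2\|<1$ on both $\ell^2$ and $\ell^2_s$. Then $u=-(1+GV_2)^{-1}GV_1u\in\ell^2_s$.
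\end{proof}

\begin{lemma}\label{lem:carleman}
Let $\Lambda\subset\R$ be compact and contain no critical value of $p$. There are $\delta,C>0$ with the following property. Suppose that $\Re\lambda\in\Lambda$ and that, for $r\ge r_0$,
\[
\frac1{\delta r}\le f'(r)\le\delta,\qquad r|f''|+r^2|f'''|\le3f',\qquad|\Im\lambda|\le\delta f'.
\]
Put $\phi(x)=f(|x|)$ and $g(x)=f'(|x|)/|x|$. If $e^\phi w\in\ell^2$ and $w=0$ for $|x|\le r_0+3$, then
\[
\|g^{1/2}e^\phi w\|\le C\|e^\phi(\Delta_x-\lambda)w\|.
\]
\end{lemma}
\begin{proof}
Let $u=e^\phi w$ and $d_e(x)=\phi(x+e)-\phi(x)$. Then $e^\phi\Delta_xe^{-\phi}=A+iB$ with the symmetric operators
\[
A=\sum_{|e|=1}\cosh(d_e)S_e,\qquad B=i\sum_{|e|=1}\sinh(d_e)S_e .
\]
Write $O(h)$ for an operator of bounded range whose coefficients are at most $Ch(x)$. The hypotheses force $r\ge\delta^{-2}$. With $\hat x=x/|x|$, we get $A=\Delta_x+O(\delta)$ and $B-\Im\lambda=f'\hat x\cdot P+O(\delta f')$. The addition formulas give
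\[
i[A,B]=-\sum_{e,e'}\sinh\big(d_e(x+e')-d_e(x)\big)\cosh(d_e-d_{e'})S_{e+e'}
=\sum_{i,j}P_i(\partial_i\partial_j\phi)P_j+O(\delta g).
\]
Put $N=\|g^{1/2}u\|$, $N_A=\|(A-\Re\lambda)u\|$ and $N_B=\|(B-\Im\lambda)u\|$. The Hessian of $\phi$ is at least $g(I-4\hat x\hat x^T)$, so
\[
\|(A+iB-\lambda)u\|^2\ge N_A^2+N_B^2+\|g^{1/2}Pu\|^2-4\|g^{1/2}\hat x\cdot Pu\|^2-C\delta N^2 .
\]
Since $g^{1/2}/f'\le\delta^{1/2}$, we have $\|g^{1/2}\hat x\cdot Pu\|\le\delta^{1/2}N_B+C\delta N$. Also $|v|^2+(p-\Re\lambda)^2\ge\kappa^2$ for some $\kappa=\kappa(\Lambda)>0$. Applied to $g^{1/2}u$, this yields $\kappa N\le\|g^{1/2}Pu\|+N_A+C\delta N$. For small $\delta$ the three inequalities give $\|(A+iB-\lambda)u\|^2\ge\kappa^2N^2/4$.
\end{proof}

We write $\zeta=(k,E)\in\C^{m+1}$ and $M(\zeta)=H(k)-E$.

\begin{corollary}\label{cor:decay}
Let $\zeta_*=(k_*,E_*)$ be real, with $E_*$ not a threshold of $H(k_*)$. There are $b_0,R,C>0$ such that the following holds for all complex $\zeta$ near $\zeta_*$. If $b_0\le b\le2b_0$, $e^{b\jb x}w\in\ell^2$ and $w=0$ for $|x|\le R$, then
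\begin{equation}\label{carl}
\|\jb x^{-1/2}e^{b\jb x}w\|\le C\|e^{b\jb x}M(\zeta)w\|.
\end{equation}
If $\zeta$ is also real and $u\in\ker M(\zeta)$, then $e^{2b_0\jb x}u\in\ell^2$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:carleman} with $\lambda=E-c_\gamma(k)$. Since $g\ge|x|^{-2}$, \eqref{decay} lets us absorb $V$ for $|x|>R$, with $R$ independent of $f$. The choice $f=br$ with $b_0=\delta/4$ gives \eqref{carl}. For real $\zeta$, take instead
\[
f(r)=\delta^{-1}\log r+\tfrac\delta2\eta^{-1}\log(1+\eta r),\qquad w=1_{|x|>R}\,u .
\]
This is allowed by Lemma~\ref{lem:poly}. As $M(\zeta)w$ is finitely supported, the bound is uniform in $\eta>0$. Let $\eta\to0$.
\end{proof}

\subsection{An analytic set containing the eigenvalues}
We use Siu's theorem \cite{Siu}: if $\Phi\not\equiv-\infty$ is plurisubharmonic on a ball, then the set where its Lelong number $\liminf_{\zeta'\to\zeta}\Phi(\zeta')/\log|\zeta'-\zeta|$ is at least $1$ is an analytic set.

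\begin{proposition}\label{prop:set}
Let $\zeta_*$ be as in Corollary~\ref{cor:decay}. In a complex ball about $\zeta_*$ there is a proper analytic subset $Z$ such that $\ker M(\zeta)\ne0$ for every $\zeta\in Z$, and every real $\zeta$ in the ball with $\ker M(\zeta)\ne0$ belongs to $Z$.
\end{proposition}
\begin{proof}
Let $\phi_\zeta(x)=(b_0+K|\zeta-\zeta_*|^2)\jb x$, with $K$ chosen below. Take the ball so small that $K|\zeta-\zeta_*|\le1$, $K|\zeta-\zeta_*|^2\le b_0$, and Corollary~\ref{cor:decay} applies. Let $F$ be the space of functions supported in $|x|\le R$, and $F_N$ the space of those supported in $R<|x|\le N$. Define a Hermitian form on $F$ by
\[
q^N_\zeta(c)=\min_{w\in F_N}\|e^{\phi_\zeta}M(\zeta)(c+w)\|^2 .
\]
The operator $M(\zeta)$ is injective on finitely supported functions, as one sees next to a point of the support with maximal $x_1$. So $q^N_\zeta$ is positive definite and smooth in $\zeta$. We claim that $\log\det q_\zeta^N$ is plurisubharmonic.

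Restrict to a complex line with unit speed parameter $z$, and work at $z=0$. Let $(\cdot,\cdot)$ be the bilinear pairing. Let $\mathcal N_z$ be the space of $g$ supported in $|x|\le N+1$ with $(g,M(z)w)=0$ for all $w\in F_N$. Fix $g\in\mathcal N_0$ and write $2\partial_z\phi|_{z=0}=\alpha\jb x$, so that $|\alpha|\le2$. By \eqref{carl}, for $w\in F_N$,
\[
\big|(g,(M'+\alpha[\jb x,M])w)\big|\le C_1\|\jb x^{1/2}e^{-\phi}g\|\,\|e^\phi Mw\|,
\]
where $C_1$ is independent of $N$ and $K$. Hence there is an $h$ supported in $|x|\le N+1$ with
\[
(h,Mw)=-(g,(M'+\alpha[\jb x,M])w)\quad(w\in F_N),\qquad\|e^{-\phi}h\|\le C_1\|\jb x^{1/2}e^{-\phi}g\|.
\]
Since $(g,M\jb xw)=0$, the vector $g'=\alpha\jb xg+h$ satisfies $(g',Mw)+(g,M'w)=0$. The spaces $\mathcal N_z$ are the kernels of a holomorphic family of surjective matrices. So there is a holomorphic $g(z)\in\mathcal N_z$ with $g(0)=g$ and $g'(0)=g'$. Taking $K=C_1^2$, we find
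\[
\partial_z\partial_{\bar z}\|e^{-\phi_z}g(z)\|^2\Big|_{z=0}=\|e^{-\phi}h\|^2-2K\|\jb x^{1/2}e^{-\phi}g\|^2\le0 .
\]
The logarithm of this squared norm then also has non-positive Laplacian at $0$.

Let $c_i$ be a $q_0^N$-orthonormal basis of $F$, with minimizers $w_i$. The vectors $g_i=e^{2\phi}\overline{M(c_i+w_i)}$ lie in $\mathcal N_0$, and they satisfy $(g_i,Mc_j)=\delta_{ij}$ and $\|e^{-\phi}g_i\|=1$. Extend them as above. We have $|(g_i(z),M(z)c)|^2\le\|e^{-\phi_z}g_i(z)\|^2q^N_z(c)$, so Hadamard's inequality gives
\[
\log\det\big[q^N_z(c_i,c_j)\big]\ge\log\big|\det[(g_i(z),M(z)c_j)]\big|^2-\sum_i\log\|e^{-\phi_z}g_i(z)\|^2 .
\]
Equality holds at $z=0$, where the right side has non-negative Laplacian. This proves the claim.

The forms $q^N_\zeta$ decrease to a form $q_\zeta$. Thus $\Phi=\log\det q_\zeta$ is plurisubharmonic or identically $-\infty$. If $\Phi(\zeta)=-\infty$, then $q_\zeta(c)=0$ for some $c\ne0$. By \eqref{carl} the minimizers for $q^N_\zeta(c)$ are bounded in $\ell^2$, and a weak limit $w$ gives $0\ne c+w\in\ker M(\zeta)$. This is impossible for real $k$ and non-real $E$, so $\Phi\not\equiv-\infty$. Let $Z$ be the analytic set given by Siu's theorem. Then $\Phi=-\infty$ on $Z$.

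Finally, let $\zeta$ be real and $0\ne u\in\ker M(\zeta)$. By Corollary~\ref{cor:decay}, $c=1_{|x|\le R}\,u$ is non-zero, and
\[
q_{\zeta'}(c)\le\|e^{\phi_{\zeta'}}(M(\zeta')-M(\zeta))u\|^2\le C|\zeta'-\zeta|^2 .
\]
The forms are locally bounded, so $\Phi(\zeta')\le2\log|\zeta'-\zeta|+C$. Hence $\zeta\in Z$.
\end{proof}

For real $k$ the slice $\{E:(k,E)\in Z\}$ is an analytic set contained in $\R$. Consequently the eigenvalues of $H(k)$ can accumulate only at thresholds.

\subsection{Proof of Theorem~\ref{thm:bands}}
\begin{lemma}\label{lem:thomas}
Fix real $k$ and $E$, and an index $j$. There are arbitrarily small $z\in\C$ for which $H(k+ze_j)-E$ is invertible.
\end{lemma}
\begin{proof}
We have $\Im c_\gamma(k+ze_j)=-2\sin(k_j+\Re z+2\pi\gamma_j/L_j)\sinh(\Im z)$. For small $\epsilon$ these numbers are non-zero on the half-strip $0<\Re z<\epsilon$, $\Im z>0$. So $H_0(k+ze_j)-E$ is invertible there, and its inverse tends to $0$ along vertical lines. As $V$ is compact, the analytic Fredholm theorem shows that $H(k+ze_j)-E$ is invertible outside a discrete subset of the half-strip.
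\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bands}]
Cover the real non-threshold pairs $(k,E)$ by countably many balls from Proposition~\ref{prop:set}. Stratify each $Z$ by dimension and by the rank of the projection $(k,E)\mapsto k$. This writes $Z$ as a countable union of holomorphic graphs $E=\lambda(k)$ and of sets that project into complex submanifolds of $\C^m$ of positive codimension. Such submanifolds meet $\R^m$ in null sets. The points of the graphs with real $k$ are covered by countably many graphs over balls with real centers. We discard those for which $\lambda(k)$ is real only on a null set of real $k$. Each remaining $\lambda$ is real on its real ball, and $\partial_{k_j}\lambda\not\equiv0$ by Lemma~\ref{lem:thomas}. Add the threshold functions $c_\gamma(k)+\tau$ to the list. For almost every $k$, every eigenvalue of $H(k)$ is now some $\lambda_l(k)$.

To prove \eqref{FH}, put $T(k)=H(k)-\lambda_l(k)$ and let $\pi(k)$ be the projection onto its kernel. The map $\pi$ is strongly measurable. By Lusin's theorem, almost all of the ball is covered by countably many compact sets on which $\pi$ is strongly continuous. By Fubini's theorem, almost every point $k$ of such a set is a limit of other points $k+te_j$ of that set. Divide the identity
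\[
\pi(k+te_j)\big(T(k+te_j)-T(k)\big)\pi(k)=0
\]
by $t$ and pass to the limit.
\end{proof}

\section{Directional transport of the surface states}\label{sec:surface}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $H(k)u=Eu$ and $A$ is bounded, the mean ergodic theorem gives
\[
\frac1t\int_0^te^{isH(k)}Ae^{-isH(k)}u\,ds=\frac1t\int_0^te^{is(H(k)-E)}Au\,ds\longrightarrow\pi_E(k)Au .
\]
So on $\mathcal H_{\rm pp}(H(k))$ these averages converge strongly to $\sum_E\pi_EA\pi_E$.

Let $X_j^N$ be multiplication by $\max(-N,\min(x_j,N))$. Then $\pi_E[H(k),X_j^N]\pi_E=0$, and $i[H(k),X_j^N]\to P_j$ strongly. Hence the limit is zero for $A=P_j$. For $A=\partial_{k_j}H(k)$ and almost every $k$, \eqref{FH} shows that the limit acts on each eigenspace as a non-zero scalar. It is therefore injective on $\mathcal H_{\rm pp}(H(k))$. Now apply \eqref{cesaro}.
\end{proof}

\section{Transport of the scattering states}\label{sec:scatt}
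Fix a real $k$ for which the numbers $c_\gamma=c_\gamma(k)$ are distinct and all $\partial_{k_j}c_\gamma(k)$ are non-zero. This excludes a null set. Write $h=H(k)$ and $h_0=H_0(k)$. Let $\Sigma$ consist of the thresholds, the eigenvalues of $h$, and the numbers $(c_\gamma+c_{\gamma'})/2$. It is closed and countable. The vectors $g(h)\psi_0$, with $g\in C_c^\infty(\R\setminus\Sigma)$ and $\psi_0$ finitely supported, lie in $D(X)$ and are dense in the continuous subspace $\mathcal H_{\rm c}(h)$.

\begin{lemma}\label{lem:enss}
Let $\psi=g(h)\psi_0$ be such a vector and $\psi_t=e^{-ith}\psi$. Let $G\in C_c^\infty(\R\setminus\Sigma)$ equal $1$ on $\operatorname{supp}g$. Then, for all $c>0$,
\[
\|(1-G(h_0))\psi_t\|\to0,\qquad\|Xe^{ith_0}G(h_0)\psi_t\|=o(t),\qquad\limsup_{t\to\infty}\|1_{|x|\le ct}\psi_t\|\le C_\psi c .
\]
\end{lemma}
\begin{proof}
Consider the smooth vector-valued Fourier multipliers
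\[
F^0=G(h_0)\frac v{|v|^2},\qquad F^j=G(h_0)e_j-v_jF^0 .
\]
They satisfy $F^0\cdot v=G(h_0)$ and $F^j\cdot v=0$. For each of them $i[h,F\cdot X]-F\cdot v$ is compact, because $\jb xV$ is compact. The operator $G(h_0)-G(h)$ is compact as well. Integrating the Heisenberg derivative and using the RAGE theorem, we obtain
\[
F^0\cdot X\psi_t=t\psi_t+o(t),\qquad F^j\cdot X\psi_t=o(t).
\]
The first relation gives the third claim. It also shows that $\psi_t\to0$ weakly, which gives the first claim. Finally,
\[
G(h_0)(X_j-tv_j)=(F^j+v_jF^0)\cdot(X-tv),\qquad e^{-ith_0}Xe^{ith_0}=X-tv,
\]
and the second claim follows.
\end{proof}

For $n=1$ define the diagonal Fourier multiplier
\[
\Theta_t(\xi,\gamma)=\int_0^tV_{\gamma\gamma}(\lfloor sv(\xi)\rfloor)\,ds=\frac1{v(\xi)}\int_0^{tv(\xi)}V_{\gamma\gamma}(\lfloor x\rfloor)\,dx .
\]
For $n\ge2$ put $\Theta_t=0$. Let $\Omega(t)=e^{ith}e^{-ith_0-i\Theta_t}$.

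\begin{lemma}\label{lem:tail}
Let $n=1$ and let $\Lambda\subset\R\setminus\Sigma$ be compact. If $\varphi=1_\Lambda(h_0)\varphi\in D(X)$, $\|\varphi\|\le1$ and $t\ge T\ge3$, then
\[
\|(\Omega(t)-\Omega(T))\varphi\|\le C_\Lambda\mu^{1/14},\qquad\mu=\frac{\|X\varphi\|+\log T}T .
\]
\end{lemma}
\begin{proof}
By dyadic summation we may assume $t\le2T$. We may also assume that $\mu$ is small. Let $N=\lfloor\mu^{-1/14}\rfloor$ and divide $[T,t]$ into $N$ equal intervals. It suffices to show that $\|(\Omega(t_1)-\Omega(t_0))\varphi\|\le CN^{-2}$ for each such interval $[t_0,t_1]$.

Put $\varphi_0=e^{-i\Theta_{t_0}}\varphi$. On the support of $\hat\varphi$ the speed $|v|$ is bounded below and $|\partial_\xi\Theta_{t_0}|\le C\log T$. Therefore
\[
\|X\varphi_0\|\le C\mu T,\qquad\|\hat\varphi_0\|_\infty\le C(\mu T)^{1/2}.
\]
Cut $\varphi_0$ off to $|x|\le cT$, with $c$ small, and apply a smooth energy cutoff. Non-stationary phase shows that $e^{-it_0h_0}\varphi_0$ is supported in $cT\le|x|\le6T$ up to an error $O(\mu)$. On functions with this support, the power series of $e^{-i(t_1-t_0)h}$ shows that $V$ may be replaced by $w=1_{cT/2\le|x|\le7T}V$, with an error $O(1/T)$. Since $\|w\|_\infty\le C/T$, the terms of second and higher order in the Dyson series contribute $O(N^{-2})$. Thus we must prove
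\begin{equation}\label{born}
\int\beta(s)e^{ish_0}we^{-ish_0}\varphi_0\,ds=(\Theta_{t_1}-\Theta_{t_0})\varphi_0+O(N^{-2})
\end{equation}
for $\beta=1_{[t_0,t_1]}$. At a cost $O(N^{-2})$, we replace $\beta$ by its convolution with the uniform probability density on $[0,T/N^2]$. Then $B(E)=\int\beta(s)e^{isE}ds$ satisfies
\[
|B(E)|\le\frac{CN^2T}{1+T^2E^2},\qquad|B'(E)|\le CT^2 .
\]
Component $\gamma$ of $\varphi_0$ contributes to component $\gamma'$ of the left side of \eqref{born} the function
\[
\frac1{2\pi}\int_{-\pi}^\pi\hat w_{\gamma'\gamma}(\eta)B(e)\hat\varphi_{0,\gamma}(\xi-\eta)\,d\eta,\qquad e=p(\xi)+c_{\gamma'}-p(\xi-\eta)-c_\gamma .
\]

Fix a small $\eta_0>0$, and suppose first that $\gamma'\ne\gamma$ or $|\eta|\ge\eta_0$. Where $e=0$ and $p(\xi-\eta)+c_\gamma\in\Lambda$, both $\partial_\eta e=v(\xi-\eta)$ and $\partial_\xi e=v(\xi)-v(\xi-\eta)$ are non-zero. Indeed, the latter could vanish only at the energy $(c_\gamma+c_{\gamma'})/2$. So on this region the integral of $|B(e)|$ in either variable is $O(N^2)$. Schur's test, applied to the function $\hat w$, bounds the $L^2$ norm of this part by
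\[
CN^2\|\hat\varphi_0\|_\infty\|w\|_2\le CN^2\mu^{1/2}\le CN^{-2}.
\]

Now let $\gamma'=\gamma$ and $|\eta|<\eta_0$. Here $|e|\ge c|\eta|$ and $|\hat w|\le C$, so the range $|\eta|>N^4/T$ contributes $O(N^{-2})$. For $|\eta|\le N^4/T$, replace $e$ by $\eta v(\xi)$ and $\hat\varphi_0(\xi-\eta)$ by $\hat\varphi_0(\xi)$. The $L^2$ error is $O(N^{12}/T+N^8\mu)=O(N^{-2})$. Extending the integral to $\eta\in\R$ costs another $O(N^{-2})$. What remains is $\hat\varphi_{0,\gamma}(\xi)$ times
\[
\frac1{|v|}\sum_xw_{\gamma\gamma}(x)\beta(x/v)=\int\beta(s)V_{\gamma\gamma}(\lfloor sv\rfloor)\,ds+O(1/T)=\Theta_{t_1}-\Theta_{t_0}+O(N^{-2}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:complete}
If $n=1$ or $V$ is short-range, then $\Omega(t)$ converges strongly to an isometry $\Omega$ onto $\mathcal H_{\rm c}(h)$, and $h\Omega=\Omega h_0$.
\end{proposition}
\begin{proof}
Existence follows from Lemma~\ref{lem:tail} if $n=1$, and from Cook's method otherwise. The intertwining holds since $\Theta_{t+s}-\Theta_t\to0$ almost everywhere. In particular, the range lies in $\mathcal H_{\rm c}(h)$.

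For $\psi$ as in Lemma~\ref{lem:enss}, put $\varphi_T=e^{iTh_0+i\Theta_T}G(h_0)\psi_T$. Then $\Omega(T)\varphi_T\to\psi$ and $\|X\varphi_T\|=o(T)$. We claim that $(\Omega-\Omega(T))\varphi_T\to0$. For $n=1$ this is Lemma~\ref{lem:tail}. Otherwise replace $\varphi_T$, with error $o(1)$, by $G_1(h_0)1_{|x|\le cT}\varphi_T$, where $G_1\in C_c^\infty(\R\setminus\Sigma)$, $G_1G=G$, and $c$ is small. Cook's estimate and non-stationary phase give the bound
\[
C\int_T^\infty\Big(\sup_{|x|\ge ct}\|V(x)\|+t^{-2}\Big)dt\to0 .
\]
So $\psi$ lies in the range of $\Omega$, which is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:enss} and density, $\limsup_t\|1_{|x|\le ct}e^{-ith}u\|\to0$ as $c\to0$ for every $u\in\mathcal H_{\rm c}(h)$. For $u\in\mathcal H_{\rm pp}(h)$ we have $1_{|x|>ct}e^{-ith}u\to0$. So $\liminf t^{-1}\|Xe^{-ith}u\|>0$ whenever $u\notin\mathcal H_{\rm pp}(h)$, and (1) follows from Fatou's lemma.

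For (2), let $A$ be $P_j$ or $\partial_{k_j}H(k)$. It is an injective diagonal Fourier multiplier, so
\[
e^{ith}Ae^{-ith}\Omega\varphi=\Omega(t)A\varphi+o(1)\to\Omega A\varphi .
\]
Together with Section~\ref{sec:surface}, this shows that the averages in \eqref{cesaro} converge on the whole fiber. The limit for $Y_j$ preserves $\mathcal H_{\rm pp}(h)$ and $\mathcal H_{\rm c}(h)$ and is injective on both. This proves ballistic transport.

If $\mathcal N\subset\R$ is a Borel null set, then so is each $\lambda_l^{-1}(\mathcal N)$. By Proposition~\ref{prop:complete}, $h$ has no singular continuous spectrum. Hence $1_{\mathcal N}(H(k))=0$ for almost every $k$, and $1_{\mathcal N}(H)=0$.
\end{proof}

\section{Failure of transport at Coulomb decay}\label{sec:example}
\subsection{Reduction to an imaginary potential}
\begin{proposition}\label{prop:interval}
Let $n\ge1$. There are a real $W$ on $\Z^n$ with $|W|\le C/\jb x$, an open interval $\Lambda\subset(-2,2)$, and non-zero solutions of
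\[
(\Delta_x+iW)u_\lambda=\lambda u_\lambda,\qquad\lambda\in\Lambda,
\]
such that $u_\lambda(x)$ is $C^1$ in $\lambda$, and $\jb xu_\lambda$ and $\partial_\lambda u_\lambda$ are bounded in $\ell^2$. If $n=1$, then $C$ can be arbitrarily small.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\lambda(k)=-\sum_j2\cos k_j$. Choose a non-zero $\chi_0\in C_c^\infty((0,\pi)^m)$ supported where $\lambda(k)\in\Lambda$. Then
\[
\varphi(x,y)=\int\chi_0(k)e^{ik\cdot y}u_{\lambda(k)}(x)\,dk
\]
is a non-zero element of $D(Q)$, and $(\Delta+iW)\varphi=0$ on $\Z^{n+m}$. Call a site even or odd according to the sum of its coordinates. Put $\psi=\varphi$ and $V=W$ on even sites, and $\psi=-i\varphi$ and $V=-W$ on odd sites. Neighbors have opposite parity, so $(\Delta+V)\psi=0$. Hence $(\mathcal U\psi)(k)\in\ker H(k)$ for almost every $k$, and $\psi\in\Hs$.
\end{proof}

\subsection{Approximate solutions}
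Put $d=n-1$ and $x=(r,x')\in\Z\times\Z^d$. We write $u_r=u(r,\cdot)$, and $(\cdot,\cdot)$ for the bilinear pairing in $x'$. If $n=1$, this is just the product. In this section all functions of $x$ are invariant under permutations of the coordinates of $x'$.

Fix $\varepsilon\in(0,1]$. Let $\tau=0$ if $d$ is even and $\tau=-2$ if $d$ is odd. Set
\[
\lambda(\theta)=\tau+2\cos\theta,\qquad\nu(\theta)=\frac\varepsilon{2\sin\theta},\qquad J=\{\theta\in(0,\pi/2):2\le\nu(\theta)\le2.1\}.
\]
Then $\lambda(J)\subset(-2,2)$. For a large parameter $a$, let
\[
\rho=\rho_r=(a^2+r^2)^{1/2},\qquad\varrho=(a^2+|x|^2)^{1/2},\qquad\mu_r=\rho_r/a .
\]

Given a real potential $W_0$ and functions $f^\pm(\theta,x)$, put $L_\theta=\Delta_x+iW_0-\lambda(\theta)$ and $e^\pm=L_\theta f^\pm$. For a source $s$, define
\begin{gather*}
\alpha'_r(s)=-(s_r,f^-_r),\qquad\beta'_r(s)=(s_r,f^+_r),\\
(\cK s)_r=\alpha'_rf^+_{r+1}+\beta'_rf^-_{r+1}-\alpha'_{r-1}f^+_{r-1}-\beta'_{r-1}f^-_{r-1}.
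\end{gather*}
If $\alpha_{r+1}-\alpha_r=\alpha'_r(s)$ and $\beta_{r+1}-\beta_r=\beta'_r(s)$, we have the variation of constants formula
\begin{equation}\label{voc}
L_\theta(\alpha f^++\beta f^-)=\cK s+\alpha e^++\beta e^-.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $N$ and $M\ge4N$ be given integers. For all large $a$ there are a real $W_0$ with $|W_0|\le C/\varrho$, functions $f^\pm$, and kernels $\cG,\cE$ with the following properties. Here $\theta\in J$, $0\le l\le3N$, and $C$ is independent of $a$.
\begin{enumerate}
\item $|\partial_\theta^lf^\pm|\le C\varrho^{3+l}$, $|\partial_\theta^le^\pm|\le C\varrho^{-M}$, and $|\partial_\theta^l(f^+f^-)(r,0)|\le C$. For fixed $a$, the functions $\jb xf^+$ and $\partial_\theta f^+$ are bounded in $\ell^2$.
\item Let $B_r(\theta)=-ie^{-2ir\theta}f^+(r,0)^2$ and $b_r=\rho_r^{-d/2}\mu_r^{-3.9}$. In the norm of $C^{3N}(J)$,
\[
\|B_r\|\le Cb_r,\qquad\|1/B_r\|\le C\mu_r^{1/2}/b_r,\qquad\|B_{r+1}-B_r\|\le Cb_r/\rho_r .
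\]
\item $L_\theta\cG+\cK=I+\cE$, and for $|\sigma|\le M$,
\[
|\partial_\theta^l\cG(x,\tilde x)|\le C\varrho(x)^{20+l-\sigma}\varrho(\tilde x)^\sigma,\qquad|\partial_\theta^l\cE(x,\tilde x)|\le C\varrho(x)^{-M}\varrho(\tilde x)^{-M}.
\]
\end{enumerate}
If $n=1$, we may take $W_0=\varepsilon r/\rho^2$.
\end{proposition}

\begin{proof}[Proof for $n=1$]
Let $z=e^{i\theta}$. Let $\mathcal S^{-j}$ be the class of functions with $|\partial_\theta^l\partial_r^q\sigma|\le C_{lq}\rho^{-j-q}$, uniformly in $a$ and $\theta\in\pm J$. For $\sigma=-\nu r/\rho^2$, the expression
\[
ze^{\sigma(r)}+z^{-1}e^{-\sigma(r-1)}+iW_0-z-z^{-1}
\]
lies in $\mathcal S^{-2}$. Adding $\sigma_1\in\mathcal S^{-j}$ to $\sigma$ changes it by $(z-z^{-1})\sigma_1$ modulo $\mathcal S^{-j-1}$. So a correction in $\mathcal S^{-2}$ puts it in $\mathcal S^{-M'}$. Here and below, $M'$ stands for an exponent that can be taken as large as needed.

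Define $f^+$ by $f^+_0=1$ and $f^+_{r+1}=ze^{\sigma(r)}f^+_r$. Define $f^-$ in the same way, with $-\theta$ in place of $\theta$. Then
\[
f^\pm_r=\exp\big(\pm ir\theta\mp\nu(\theta)\log\mu_r+O(1/a)\big),
\]
where the error bound holds for all $\theta$-derivatives. This gives (1) and (2).

The Wronskian $D_r=(f^-_{r+1},f^+_r)-(f^-_r,f^+_{r+1})$ satisfies $D_r-D_{r-1}=(e^-_r,f^+_r)-(e^+_r,f^-_r)$, and $D_0$ is close to $z^{-1}-z$. So $D_r$ has limits $D_{\pm\infty}=D_0+O(a^{-M'})$. Divide $f^-$ by $D_{+\infty}$ for $r\ge0$ and by $D_{-\infty}$ for $r<0$. This preserves (1) and gives
\begin{equation}\label{wr}
\partial_\theta^l(D_r-1)=O(\rho^{-M'}).
\end{equation}
For $n=1$ we have $(\cK s)_r=D_rs_r$, so (3) holds with $\cG=0$.
\end{proof}

The case $n\ge2$ is proved in Appendix~\ref{app}.

\subsection{Cancelling the reflected wave}
From now on $c$ denotes exponents that depend only on $n$, and $N$ is fixed and much larger than all of them. We write $A\lesssim B$ if $A\le Ca^{C_N}B$, where $C$ is independent of $a$ and $C_N$ is independent of both $a$ and $M$.

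For a $2\pi$-periodic function $g=\sum\hat g_je^{ij\theta}$, let
\[
|g|_x=\sum_j|\hat g_j|\,(1+|j|/\jb x)^N .
\]
These norms are submultiplicative. Let $\mathcal A$ be the Banach algebra with norm $|\cdot|_0$. We have
\begin{equation}\label{norms}
|g|_x\le\max\Big(1,\frac{\jb{\tilde x}}{\jb x}\Big)^N|g|_{\tilde x},\qquad|g|_x\le2^N\Big(\sum_j|\hat g_j|+\jb x^{-N}|g|_0\Big).
\end{equation}
Let $\mathcal X_j$ be the space of $\mathcal A$-valued functions with $\|s\|_j=\sup_x\jb x^j|s(x)|_x<\infty$.

Choose $\chi,\chi_1\in C_c^\infty(\operatorname{int}J)$ with $\chi=1$ on an open interval $I$ and $\chi_1=1$ on $\operatorname{supp}\chi$. We multiply $f^\pm,e^\pm,\cG,\cE$ by $\chi_1$ without changing notation. Their identities remain valid on $I$. Bounds $|\partial_\theta^lg|\le\varrho^l$ for $l\le N+2$ imply $|g|_x\lesssim\jb x$. So Proposition~\ref{prop:linear} and \eqref{norms} give
\begin{equation}\label{crude}
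\begin{gathered}
|f^\pm(x)|_x\lesssim\jb x^4,\qquad|(f^+f^-)(r,0)|_0\lesssim1,\qquad\|e^\pm\|_{2N}\lesssim a^{-M/2},\\
\|\cG s\|_{j-c}\lesssim\|s\|_j\quad(0\le j\le N),\qquad\|\cE s\|_{2N}\lesssim a^{-M/2}\|s\|_0 .
\end{gathered}
\end{equation}
For $\cG$, use $\sigma=j$ when $|\tilde x|\le|x|$ and $\sigma=-2N$ otherwise.

A potential $w(r)$ on the axis $x'=0$ produces, to first order, the reflection $-i\sum_rw(r)f^+(r,0)^2$. The next lemma inverts this map approximately, with no loss of derivatives.

\begin{lemma}\label{lem:control}
There is a real-linear map $g\mapsto w_g$ from $\mathcal A$ to real sequences, with $|w_g(r)|\lesssim|g|_0\jb r^{c-N}$, such that $q_r=-iw_g(r)f^+(r,0)^2$ satisfies
\[
\Big|\sum_rq_r-\chi g\Big|_0\le\frac Ca|g|_0,\qquad\Big|\sum_{\tilde r\ge r}q_{\tilde r}\Big|_r+\Big|\sum_{\tilde r<-r}q_{\tilde r}\Big|_r\lesssim|g|_0\jb r^{c-N}\quad(r\ge0).
\]
\end{lemma}
\begin{proof}
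It suffices to treat $g=Ae^{i(2l+\iota)\theta}$ with $A\in\C$, $l\in\Z$ and $\iota\in\{0,1\}$. Expand the $\pi$-periodic extension of $\chi e^{i\iota\theta}/B_l$ as $\sum_h\kappa_he^{2ih\theta}$. Then $|\kappa_h|\le C\mu_l^{1/2}b_l^{-1}\jb h^{-3N}$. Put
\[
w_g(l+h)=2\Re(A\kappa_h).
\]
The bound on $w_g$ follows, and $q_r=\chi_1^2w_g(r)e^{2ir\theta}B_r$.

If every $B_r$ is replaced by $B_l$, then $\sum q_r$ becomes exactly $\chi g$. Indeed, the conjugate terms sum to a function supported in $-J+\pi\Z$, which is disjoint from $J$. Since $\|B_{l+h}-B_l\|\le Cb_l\rho_l^{-1}\jb h^c$, the norms of the errors made in this replacement sum to at most
\[
C|A|\jb l^N\mu_l^{1/2}\rho_l^{-1}\sum_h\jb h^{c-2N}\le Ca^{-1}|g|_0 .
\]
This is the first estimate.

After the replacement, the sum over $r\ge0$ differs from $\chi g$ (if $l\ge0$) or from $0$ (if $l<0$) only by terms with $|h|\ge|l|$. Hence $|\sum_{r\ge0}q_r|_0\lesssim|g|_0$. Removing the first $r$ terms changes this sum by $\lesssim|g|_0\jb r^c$ in $\mathcal A$. The absolute values of the Fourier coefficients of the remaining tail sum to $\lesssim|g|_0\jb r^{c-N}$. Now use the second inequality in \eqref{norms}. The left tail is treated in the same way.
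\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
Let $|g|_0\le\eta:=a^{-M/3}$, and regard $w_g$ as a potential supported on the axis. Our unknowns are $t\in\mathcal A$ and $\tilde s\in\mathcal X_{3N/2}$. Put $t_r=1$ for $r\ge0$ and $t_r=t$ for $r<0$, and let
\[
s=-iw_gt_rf^++\tilde s,\qquad
(\alpha_r,\beta_r)=\begin{cases}(1,0)-\sum_{\tilde r\ge r}(\alpha'_{\tilde r}(s),\beta'_{\tilde r}(s)),&r\ge0,\\[2pt]
(t,0)+\sum_{\tilde r<r}(\alpha'_{\tilde r}(s),\beta'_{\tilde r}(s)),&r<0.\end{cases}
\]
Define $u=\alpha f^++\beta f^-+\cG s$ and $\tilde u=u-t_rf^+$. Note that
\[
\alpha'_r=iw_g(r)t_r(f^+f^-)(r,0)-(\tilde s_r,f^-_r),\qquad\beta'_r=t_rq_r+(\tilde s_r,f^+_r).
\]
By \eqref{norms}, \eqref{crude} and Lemma~\ref{lem:control},
\begin{multline*}
\sum_r|\alpha'_r|_0+\sup_r\jb r^{N-c}\big(|\alpha_r-t_r|_r+|\beta_r|_r\big)+\|\tilde u\|_{N-c}\\
\lesssim|g|_0(1+|t|_0)+\|\tilde s\|_{3N/2}.
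\end{multline*}
Consider the linear system
\begin{equation}\label{system}
t=1-\sum_r\alpha'_r(s),\qquad\tilde s=-iw_g\tilde u-\cE s-\alpha e^+-\beta e^-.
\end{equation}
Multiplication by $w_g$ maps $\mathcal X_{N-c}$ to $\mathcal X_{3N/2}$ with norm $\lesssim\eta$. So in the norm $|t|_0+a^{M/6}\|\tilde s\|_{3N/2}$, the linear part of the right side has norm $\lesssim a^{-M/6}$. We fix $M$ large compared with $C_N$ and then take $a$ large. The system has a unique solution, and
\[
|t-1|_0\lesssim\eta,\qquad\|\tilde s\|_{3N/2}\lesssim a^{-M/2}.
\]
Subtracting the systems for two values of $g$ shows that $t$ and $\tilde s$ are Lipschitz in $g$, with constants $\lesssim1$ and $\lesssim\eta$ respectively.

The total reflection is
\[
F(g)=\sum_r\beta'_r(s)=\sum_rq_r+(t-1)\sum_{r<0}q_r+\sum_r(\tilde s_r,f^+_r).
\]
The last two terms have norm $\lesssim a^{-M/2}$ in $\mathcal A$, and Lipschitz constants $\lesssim\eta$. By Lemma~\ref{lem:control}, the map $g\mapsto\chi g-F(g)$ is a contraction of the ball $|g|_0\le\eta$ into itself. At its fixed point, $F(g)=(\chi-1)g$, which vanishes on $I$.

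Let $\theta\in I$. The first equation in \eqref{system} and the relation $F(g)=0$ say that $\alpha$ and $\beta$ have the increments $\alpha'$ and $\beta'$ also at $r=-1$. Therefore \eqref{voc}, Proposition~\ref{prop:linear}(3) and \eqref{system} give
\[
L_\theta u=s+\cE s+\alpha e^++\beta e^-=-iw_gu .
\]
Take $W=W_0+w_g$ and $\Lambda=\lambda(I)$. Both $\tilde u$ and $\partial_\theta\tilde u$ are $O(\jb x^{c-N})$. So $u=t_rf^++\tilde u$ has the required $\ell^2$ bounds. It is non-zero because $|f^+(r,0)|\ge C_a^{-1}\jb r^{-c}$. For $n=1$ and large $a$ we have $|W|\le3\varepsilon/\jb x$.
\end{proof}

\appendix
\section{Guided beams in higher codimension}\label{app}
Here we prove Proposition~\ref{prop:linear} for $d=n-1\ge1$. Given $N$ and $M$, we choose a large integer $S$, then a large $G$, and finally a large $a$. The exponent $M'$ may change from line to line, and it tends to infinity with $S$.

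\subsection{The background potential}
Put $K=(\log G)^2$, $\omega=G/\rho$ and $\zeta=\omega^{1/2}x'$. Let $U(t)=Kq(t^2/K)$, where $q$ is smooth and non-decreasing, $q(t)=t$ on $[0,1]$, and $q$ is constant on $[2,\infty)$. Define
\[
\widetilde W=\omega\Big(\frac d{\sqrt2}-\sum_{j=1}^dU(\zeta_j)\Big)+\frac{\varepsilon r}{\rho^2},\qquad
W_0=\begin{cases}\widetilde W,&|x'|\le\rho,\\-G/\varrho,&|x'|>\rho.\end{cases}
\]
Then $|W_0|\le CKG/\varrho$.

Near the frequencies $0$ and $\pi$, each transverse variable is modeled by the oscillator $\pm\partial_t^2-it^2$. Its eigenvalues are $\mp(2l+1)e^{\pm i\pi/4}$, $l\ge0$. The eigenfunctions are polynomials of degree $l$ times $\phi_\pm(t)=c_\pm\exp(-e^{\pm i\pi/4}t^2/2)$, where we normalize by $\int\phi_\pm^2=1$. For $\iota\in\{\pm1\}^d$, let
\[
\varphi_\iota(x')=\prod_j\iota_j^{x'_j}\,\omega^{1/4}\phi_{\iota_j}(\zeta_j),\qquad\Pi_\iota=\varphi_\iota(\varphi_\iota,\cdot).
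\]
The set $\Xi=\{\iota:2\sum_j\iota_j=\tau\}$ is a single orbit under permutations. Put
\[
\Pi=\sum_{\iota\in\Xi}\Pi_\iota,\qquad\varphi=|\Xi|^{-1/2}\sum_{\iota\in\Xi}\varphi_\iota .
\]
On permutation invariant functions, $\Pi=\varphi(\varphi,\cdot)$. Also $|\varphi(0)|$ is a positive constant times $\omega^{d/4}$. The next two lemmas do not assume permutation invariance.

\begin{lemma}\label{lem:frozen}
Regard $\omega$ and $K$ as independent constants, and let
\[
\mathbf T=\omega^{-1}\Delta_{x'}+\frac{id}{\sqrt2}-i\sum_jU(\zeta_j).
\]
Fix $\delta>0$. There is a $C$ such that $\|u\|\le C\|(\mathbf T-i\Pi-\kappa)u\|$ for all small $\omega$, all large $K$, and all real $\kappa$ with $|\omega\kappa-\tau|\le4-\delta$.
\end{lemma}
\begin{proof}
Here $o(1)$ refers to $\omega\to0$ and $K\to\infty$. First consider one variable, with $T=\omega^{-1}\Delta-iU$ and $T'=T-i(\Pi_++\Pi_-)$. We have $(T-z_\pm)\varphi_\pm=o(1)$, where $z_\pm=\pm2/\omega\mp e^{\pm i\pi/4}$. We claim that $T'-z$ is uniformly bounded below for $\Im z\ge-\sqrt2$.

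Otherwise there is a sequence of unit vectors with $(T'-z)u=o(1)$. Taking imaginary parts shows that $\Im z$ and $\langle u,\min(\zeta^2,K)u\rangle$ are bounded. In particular, the mass of $u$ in $|\zeta|\ge R$ is at most $CR^{-2}+o(1)$. Using the map $u\mapsto(-1)^x\bar u$, we may assume $\Re z\ge0$. Taking real parts gives $\omega^{-1}\|\nabla u\|^2+\Re z-2/\omega=O(1)$, where $\nabla$ is the difference operator. Passing to a subsequence, there are two cases.

Suppose that $z-2/\omega$ is bounded. The interpolants of $u$ in the variable $\zeta$ then have a non-zero $L^2$ limit. It is an eigenfunction of $\partial^2-i\zeta^2-i\phi_+(\phi_+,\cdot)$, with an eigenvalue of imaginary part at least $-\sqrt2$. The oscillator eigenfunctions are eigenfunctions of this operator with imaginary parts below $-\sqrt2$. So the limit pairs to zero with every polynomial times $\phi_+$. It therefore vanishes, a contradiction.

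Suppose instead that $\Re z-2/\omega\to-\infty$. Then $\omega\Re z=2\cos\xi$ with $0<\xi\le\pi/2$ and $\xi/\omega^{1/2}\to\infty$. On $|\zeta|\le2R$ we have $(\Delta-2\cos\xi)u=O_R(\omega)$ in $\ell^2$. By variation of constants, $u$ differs there by $O_R(\omega^{1/2}/\xi)=o(1)$ from a combination of $e^{\pm i\xi x}$. Asymptotically, half of the mass of such a combination lies in $R\le|\zeta|\le2R$. For large $R$ this contradicts the bound on the tails, and the claim is proved.

Since $T'$ equals its transpose, its resolvent is uniformly bounded in this half-plane. Also $\|e^{-itT'}\|\le e^{Ct}$. By the quantitative Gearhart--Pr\"uss theorem \cite{HS}, these two bounds imply $\|e^{-itT'}\|\le C'e^{-\sqrt2t}$ for $t\ge0$, with $C'$ depending only on their constants. For fixed $t$, Duhamel's formula now gives
\[
e^{-itT}=\sum_\pm e^{-itz_\pm}\Pi_\pm+O(e^{-\sqrt2t})+o(1).
\]
As $\Im z_\pm=-1/\sqrt2$, taking tensor products yields
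\[
e^{-it\mathbf T}=\sum_\iota e^{-it\kappa_\iota}\Pi_\iota+O(e^{-t/\sqrt2})+o(1),\qquad\kappa_\iota=\Big(\frac2\omega-\frac1{\sqrt2}\Big)\sum_j\iota_j\in\R .
\]
Suppose that $\|u\|=1$ and $(\mathbf T-i\Pi-\kappa)u=o(1)$. Pairing with $\varphi_\iota$ gives $\Pi_\iota u=o(1)$ for every $\iota$, because $|\kappa_\iota-i-\kappa|\ge1$, while $|\kappa_\iota-\kappa|\to\infty$ for $\iota\notin\Xi$. Hence $(\mathbf T-\kappa)u=o(1)$, and $1\le Ce^{-t/\sqrt2}+o(1)$. This is false for large $t$.
\end{proof}

From now on $\omega$, $\varphi$ and $\Pi$ depend on $r$.

\begin{lemma}\label{lem:inverse}
Let $(W,\varrho_*)$ be $(W_0,\varrho)$ or $(\widetilde W,\rho)$, and let $A=\Delta_x+iW-\lambda(\theta)-i\omega\Pi$ with $\theta\in\pm J$. Let $w>0$ satisfy $|\nabla\log w|\le10S/\varrho_*$. If $ws\in\ell^2$, then $Au=s$ has a unique solution with $wu/\varrho_*\in\ell^2$, and
\[
G\|wu/\varrho_*\|\le C\|ws\|,
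\]
with $C$ independent of $S$, $G$ and $a$.
\end{lemma}
\begin{proof}
First let $w=1$ and let $u$ be finitely supported. In the case of $W_0$, take a partition $\sum\chi_i^2=1$ of bounded overlap, with $|\nabla\chi_i|\le C\sqrt G/\varrho$ and with $\chi_i$ supported in a ball of radius $\varrho(x_i)/\sqrt G$ about a point $x_i$. Then $\sum\|[A,\chi_i]u\|^2\le CG\|u/\varrho\|^2$. For the term $\omega\Pi$ this follows from the Gaussian decay of its kernel.

If $|x_i'|\ge2\varrho(x_i)/\sqrt G$, then $|\zeta|^2\ge\varrho/C$ on the ball. There $W_0\le-G/\varrho$, and $\Pi\chi_i$ is exponentially small in $\varrho$. Taking imaginary parts gives $G\|\chi_iu/\varrho\|\le C\|A\chi_iu\|$.

On the other balls $W_0=\widetilde W$. Freezing $r$ in the coefficients and dropping $\varepsilon r/\rho^2$ changes $A$ there by $O(K\omega/\sqrt G)$. Take the Fourier transform in $r$ and apply Lemma~\ref{lem:frozen} with $\omega\kappa=\tau+2\cos\theta-2\cos\xi_1$. This gives the same inequality. We sum over $i$ and absorb the commutators.

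In the case of $\widetilde W$, use slabs of width $\rho/\sqrt G$ in $r$. Then only the second type of piece occurs.

Conjugation by $w$, or by $\varrho_*/w$, changes $A$ by a term of size $O(S/\varrho_*)$, which is absorbed for large $G$. Cutoffs at infinity extend the estimate to all $u$ with $wu/\varrho_*\in\ell^2$, and this gives uniqueness. Since $A$ equals its transpose, the estimate for the weight $\varrho_*/w$ gives existence by duality.
\end{proof}

The minimum of two admissible weights is admissible, so the solution does not depend on $w$.

\subsection{Construction of the beams}
Let $z=e^{i\theta}$. We seek $f^+=F_r\Phi$, where $F_0=1$ and $F_{r+1}=ze^{\sigma(r)}F_r$. Then $(\Delta_x+i\widetilde W-\lambda)f^+=F_r\,\mathcal Q_\sigma\Phi$, where
\[
(\mathcal Q_\sigma\Phi)_r=ze^{\sigma(r)}\Phi_{r+1}+z^{-1}e^{-\sigma(r-1)}\Phi_{r-1}+(\Delta_{x'}+i\widetilde W-\lambda)\Phi_r .
\]
Let $\nabla$ now be the difference in $r$, and let $P'$ be the components of $P$ along $x'$. Define
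\[
[\Phi]=\max_{l+j+|\beta|+|\beta'|\le S}\ \sup_{\theta,\ R\ge a}R^{-1/2}\big\|\rho^j\zeta^\beta(\omega^{-1/2}P')^{\beta'}\nabla^j\partial_\theta^l\Phi\big\|_{\ell^2(R\le\rho<2R)} .
\]
For functions of $(\theta,r)$ we use the same norm with $\beta=\beta'=0$. By Sobolev's inequality, at the cost of $n$ derivatives, $[\Phi]$ controls $\sup_r\|\Phi_r\|$ and $\sup_r\omega^{-d/4}|\Phi(r,0)|$, as well as the corresponding quantities for derivatives and moments. In particular, $[\sigma\Phi]\le C[\sigma][\Phi]$.

Put
\[
\sigma_0=\frac{i\kappa_0\omega}{2\sin\theta}-\frac{\nu r}{\rho^2},\qquad\kappa_0=-\frac\tau{2\sqrt2}.
\]
For $\iota\in\Xi$, the real number $\kappa_0$ is the ground eigenvalue of $\sum_j(\iota_j\partial_j^2-i\zeta_j^2)+id/\sqrt2$. Taylor's formula gives
\[
\omega^{-1}\mathcal Q_{\sigma_0}\varphi=\omega^{-1}(z-z^{-1})\partial_r\varphi+O(G/a+e^{-K/10})
\]
in the norm $[\cdot]$. Since $\int\phi_\pm^2=1$, the derivative $\partial_r\varphi_\iota$ is $r/\rho^2$ times a fixed combination of second excited states. Inverting the oscillator minus $\kappa_0$ on these states, we get a permutation invariant $\Phi_0$ with
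\[
[\Phi_0-\varphi]\le C_S/G,\qquad[\omega^{-1}\mathcal Q_{\sigma_0}\Phi_0]\le C_S/G^2 .
\]

Next we claim that
\begin{equation}\label{conormal}
\big[(\mathcal Q_{\sigma_0}-i\omega\Pi)^{-1}s\big]\le K^{C_S}[s/\omega].
\end{equation}
This operator is the inverse in Lemma~\ref{lem:inverse}, conjugated by the function $F_r$ built from $\sigma_0$. We have $|\nabla\log|F_r||\le3/\rho$. So the lemma gives the bound without derivatives, if we use the weights $\min(\rho/R,R/\rho)$. Powers of $\rho$ of order up to $S$ may be included in these weights.

For the general bound, apply $x'^\beta P'^{\beta'}\nabla^j\partial_\theta^l$ to the equation. Argue by induction, first on the total order and then on $l+|\beta|$. The commutators are of three kinds. Those with $\widetilde W$, $e^{\pm\sigma_0}-1$ and $\omega\Pi$ have lower order and, after weighting, coefficients $O(K\omega)$. The identity $[\Delta_{x'},\zeta_i]=-i\omega(\omega^{-1/2}P'_i)$ replaces a factor $\zeta_i$ by a factor $\omega^{-1/2}P'_i$, with coefficient $O(\omega)$. Finally, a $\theta$-derivative of $zS_{e_1}+z^{-1}S_{-e_1}-z-z^{-1}$ is a bounded combination of shifts times $\nabla$. It replaces a factor $\partial_\theta$ by $\rho\nabla$, with coefficient $O(1/\rho)$. All these terms come earlier in the induction. The operations $\partial_\theta$ and $x'_i$ are justified by difference quotients in $\theta$ and in the variable dual to $x'_i$. This proves \eqref{conormal}.

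Write $\sigma=\sigma_0+\sigma_1$ and $\Phi=\Phi_0+\Psi$, and let $\mathcal D=z-z^{-1}S_{-e_1}$. Then
\[
\mathcal Q_\sigma\Phi=\mathcal Q_{\sigma_0}\Phi_0+\mathcal Q_{\sigma_0}\Psi+(\mathcal D\sigma_1)\varphi+\mathcal N(\sigma_1,\Psi).
\]
On the ball $[\sigma_1/\omega]+[\Psi]\le G^{-3/2}$, the map $\mathcal N/\omega$ vanishes at $0$ and has Lipschitz constant $O_S(1/G)$. Since $\mathcal D=z-z^{-1}+z^{-1}S_{-e_1}\nabla$, a truncated Neumann series gives a finite combination of shifts $\mathcal D'$ with
\[
I-\mathcal D\mathcal D'=\big((1-z^2)^{-1}S_{-e_1}\nabla\big)^S .
\]
We solve
\[
\Psi=-(\mathcal Q_{\sigma_0}-i\omega\Pi)^{-1}(\mathcal Q_{\sigma_0}\Phi_0+\mathcal N),\qquad\sigma_1=-\mathcal D'\varpi,\qquad\varpi_r=i\omega(\varphi_r,\Psi_r)
\]
among permutation invariant functions, substituting the first equation into the last. As $K^{C_S}=o(G^{1/2})$, this is a contraction of the ball. For its solution,
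\[
\mathcal Q_\sigma\Phi=\big((I-\mathcal D\mathcal D')\varpi\big)\varphi=O(\varrho^{-M'}),\qquad[\Phi-\varphi]=O(1/G),\qquad[\rho\sigma_1]\le G^{-1/2}.
\]
On the set $|x'|>\rho$, where $W_0$ and $\widetilde W$ differ, we have $|\zeta|^2\ge\varrho$, and so $\Phi=O(\varrho^{-M'})$. Hence $e^+=O(\varrho^{-M'})$, together with $3N$ derivatives in $\theta$.

We have $|F_r|\asymp\mu_r^{-\nu+O(G^{-1/2})}$, and the $\theta$-derivatives of $\log(e^{-ir\theta}F_r)$ are $O(G(1+\log\mu_r))$. Moreover $\Phi(r,0)=\varphi_r(0)(1+O(1/G))$, with the same control of derivatives. This gives part (2) of Proposition~\ref{prop:linear}, and the bounds on $f^+$ in part (1).

Construct $f^-=F^-_r\Phi^-$ from $-\theta$, and normalize it as in the case $n=1$, so that \eqref{wr} holds. Since $D_r=F_rF^-_r(z^{-1}-z+O(1/G))$, we obtain
\begin{equation}\label{product}
F_rF^-_r=(z^{-1}-z)^{-1}+O(1/G),
\end{equation}
with bounded $\theta$-derivatives. This completes part (1).

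\subsection{The kernels $\cG$ and $\cE$}
We work with permutation invariant functions in the spaces $\varrho^{-\sigma}\ell^2$, $|\sigma|\le10M$. Let $R=(L_\theta-i\omega\Pi)^{-1}$ and $T=i\omega\Pi R$, so that $L_\theta R=I+T$. By Lemma~\ref{lem:inverse}, $R$ loses one power of $\varrho$, and $T$ is bounded uniformly in $G$ and $a$. The range of $T$ consists of functions $\varpi_r\varphi_r$.

Insert \eqref{product} and $\Phi,\Phi^-=\varphi+O(1/G)$ into the definition of $\cK$. This shows that $I-\cK$ has norm $O_S(1/G)$ on such functions. So $I+(I-\cK)T$ has a bounded inverse $\mathcal J$. Given $s$, put $b=R\mathcal Js$ and $\hat s=-T\mathcal Js$. Then
\begin{equation}\label{grushin}
L_\theta b+\cK\hat s=s .
\end{equation}
By the resolvent identity and \eqref{product}, each $\theta$-derivative of these operators loses at most one more power of $\varrho$.

Pair \eqref{grushin} with $f^\pm$ on the slice $r$. Green's formula and the definition of $\cK$ give
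\[
(s_r-\hat s_r,f^\pm_r)=j^\pm_r-j^\pm_{r-1}+(b_r,e^\pm_r)+(D_r-1)(\hat s_r,f^\pm_r),
\]
where
\[
j^\pm_r=(b_{r+1},f^\pm_r)-(b_r,f^\pm_{r+1})+\alpha'_r(\hat s)(f^+_r,f^\pm_{r+1})+\beta'_r(\hat s)(f^-_r,f^\pm_{r+1}).
\]
Thus $\alpha'(\hat s-s)$ and $\beta'(\hat s-s)$ are the increments of the sequences $j^-_{r-1}$ and $-j^+_{r-1}$, up to terms containing $e^\pm$ or $D_r-1$. Define
\[
(\cG s)_r=b_r+j^-_{r-1}f^+_r-j^+_{r-1}f^-_r .
\]
By \eqref{voc} and \eqref{grushin}, $L_\theta\cG s+\cK s=s+\cE s$, where every term of $\cE$ contains a factor $e^\pm$ or $D_r-1$.

The functions $f^\pm$ decay in $x'$ like $(\rho/\varrho)^{M'}$, because $\varrho/\rho\le1+|\zeta|$. So $\partial_\theta^l\cG$ loses at most $20+l$ powers of $\varrho$. For large $S$, $\partial_\theta^l\cE$ maps $\varrho^M\ell^2$ to $\varrho^{-M}\ell^2$. Applying these bounds to symmetrized delta functions gives part (3). This completes the proof of Proposition~\ref{prop:linear}.

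\end{document}
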